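\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\title{Exp-function method and interacting waves for a class of equations of Camassa--Holm type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We apply the generalized exp-function ansatz with an arbitrary number of phases to the equations $u_t-u_{xxt}+P(u)_x=\nu u_xu_{xx}+\gamma uu_{xxx}$, where $P$ is a polynomial of degree $H\ge3$. First we obtain exact two-soliton solutions for one family of cubic equations and exact merging kinks for one family of quartic equations. Then we prove that every other solution that is a quotient of exponential sums is a traveling wave. The proof covers all coefficients when $H\ge4$, and all coefficients with $(\nu+3\gamma)(2\nu+3\gamma)\ne0$ when $H=3$. For $\nu,\gamma\ge0$, not both zero, we show that positive non-integer powers in the ansatz give no further interacting waves, and we treat $H\le2$ as well.
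\end{abstract}
\begin{flushleft}
{\bf Key words:}
\end{flushleft}
nonlinear partial differential equations, exp-function method, two-soliton solutions, merging kinks, motion of poles

\section{Nonlinear PDEs and direct methods for exact solutions}
Most exact solutions of nonintegrable PDEs come from direct methods, such as the method of simplest equation [$^{1}$] and the exp-function method [$^{2}$]. Dimitrova [$^{3}$] connected these two methods by a generalized exp-function ansatz and applied it to the class
\begin{equation}\label{eq}
u_t-u_{xxt}+P(u)_x-\nu u_xu_{xx}-\gamma uu_{xxx}=0,\qquad P(u)=\sum_{h=1}^H\alpha_hu^h,\quad\alpha_H\ne0 .
\end{equation}
She obtained a single traveling kink for $H=4$. Traveling waves of other members of the class are given in [$^{4,5,6}$]. For $H=2$ the class contains the Camassa--Holm, Degasperis--Procesi and Fornberg--Whitham equations. The multisolitons of the Camassa--Holm equation are known in parametric form [$^{7}$]. For $H\ge3$ we know of no earlier exact solution that describes an interaction of smooth waves.

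Direct methods with several phases are available: the method of Hirota [$^{8}$], the multiple exp-function method [$^{9}$] and the simple equations method [$^{10}$]. It is also known that nonintegrable equations can have exact interacting waves. Kawahara and Tanaka [$^{11}$] found merging fronts for a reaction-diffusion equation. Fokas and Liu [$^{12}$] constructed nonintegrable equations that inherit two-shock and two-soliton solutions from integrable ones, and our solutions arise by the same mechanism.

In the direct methods the number of phases and the degrees are fixed in advance, so a failed calculation does not exclude a larger ansatz. Complete lists of solutions have been obtained for ODEs by complex analysis, for instance by Eremenko [$^{13}$] and recently by Marques [$^{14}$]. Such results apply to traveling waves. Below we obtain a complete list of the solutions of the PDE (\ref{eq}) that are given by the ansatz and are not traveling waves, with no bound on the number of phases or on the degrees. We use expansions at a moving singularity [$^{15}$], the description of solutions by their poles [$^{16}$], and the rescaling lemma of Zalcman and Brody [$^{17,18}$].

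\section{The exp-function method with many phases: solutions and completeness}
\subsection{The ansatz and two families of interacting waves}
We allow every exponential in the ansatz of [$^{3}$] to have its own phase:
\begin{equation}\label{ans}
u=\sum_{l=0}^LA_lR^{B_l},\qquad R=\frac{\sum_i a_i\exp(k_ix+w_it)}{\sum_j b_j\exp(k'_jx+w'_jt)} .
\end{equation}
The sums are finite. Variables and constants are complex unless stated otherwise. Let $\E$ be the field of all functions $R$ of this kind. For integer $B_l$, Eq.~(\ref{ans}) says that $u\in\E$. A traveling wave is a function of $x-ct$ with constant $c$.

The transformation
\begin{equation}\label{tr}
u(x,t)=u_*+a\,\tilde u(x-\gamma u_*t,\mu t),\qquad a\mu\ne0,
\end{equation}
preserves the class (\ref{eq}), the ansatz, and the property of being a traveling wave. It multiplies $\nu$ and $\gamma$ by $a/\mu$ and replaces $P$ by $[P(u_*+a\tilde u)-P(u_*)-\gamma u_*a\tilde u]/(a\mu)$.

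Let first $H=3$ and $\gamma=2\nu\ne0$. Then (\ref{tr}) reduces Eq.~(\ref{eq}) to
\begin{equation}\label{I}
u_t-u_{xxt}+(40u^3+\alpha u)_x-4u_xu_{xx}-8uu_{xxx}=0 .
\end{equation}
The first two nonlinear flows of the Korteweg--de Vries hierarchy are
\[
K_3[u]=u_{xxx}-12uu_x,\qquad K_5[u]=u_{xxxxx}-20uu_{xxx}-40u_xu_{xx}+120u^2u_x .
\]
The left-hand side of Eq.~(\ref{I}) equals $(1-\partial_x^2)(u_t+K_3)+K_5-K_3+\alpha u_x$. Thus Eq.~(\ref{I}) follows from the system
\begin{equation}\label{sys}
u_t+K_3[u]=0,\qquad K_5[u]-K_3[u]+\alpha u_x=0 .
\end{equation}
This system has the solution
\begin{equation}\label{solI}
\begin{gathered}
u=b-\partial_x^2\ln\Big[1+C_1e^{\xi_1}+C_2e^{\xi_2}+C_1C_2\Big(\frac{k_1-k_2}{k_1+k_2}\Big)^2e^{\xi_1+\xi_2}\Big],\\
\xi_i=k_ix-(k_i^3-12bk_i)t,\qquad b=\frac{k_1^2+k_2^2-1}{20},\\
3k_1^4-4k_1^2k_2^2+3k_2^4=3-10\alpha ,
\end{gathered}
\end{equation}
where $k_1k_2(k_1^2-k_2^2)\ne0$. Indeed, $v=u-b$ is the standard two-soliton function, which satisfies $K_n[v]=\sum_ik_i^n\,\partial v/\partial\xi_i$ for $n=3,5$ [$^{8,19}$]. In addition,
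\[
K_3[u]=K_3[v]-12bv_x,\qquad K_5[u]=K_5[v]-20bK_3[v]+120b^2v_x .
\]
So the first equation of (\ref{sys}) holds, and the second becomes $\sum_ik_iD(k_i)\,\partial v/\partial\xi_i=0$ with
\begin{equation}\label{D}
D(k)=k^4-(20b+1)k^2+120b^2+12b+\alpha .
\end{equation}
The last two relations in (\ref{solI}) say exactly that $D(k)=(k^2-k_1^2)(k^2-k_2^2)$.

The two phases have different velocities, so (\ref{solI}) is not a traveling wave when $C_1C_2\ne0$. For real $\alpha<3/10$ we can take real $k_1>k_2>0$ with any prescribed ratio. For $C_1,C_2>0$ we then obtain a smooth, bounded, exactly elastic collision of two solitary waves.

Let now $H=4$, $\gamma=0$, $\nu\ne0$ and $\alpha_2+\nu=3\alpha_3^2/(8\alpha_4)$. Then (\ref{tr}) reduces Eq.~(\ref{eq}) to
\begin{equation}\label{II}
u_t-u_{xxt}+(u^4-2u^2+\alpha u)_x-2u_xu_{xx}=0 .
\end{equation}
If $u=f_x/f$ satisfies the Burgers equation $u_t=(u_x+u^2)_x$, then the left-hand side of Eq.~(\ref{II}) equals
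\begin{equation}\label{W}
-(W_x-uW)_x,\qquad W=u_{xx}+3uu_x+u^3-u+\alpha=\frac{f_{xxx}-f_x+\alpha f}{f}.
\end{equation}
Hence it is enough to solve $f_t=f_{xx}$ together with $f_{xxx}-f_x+\alpha f=0$. Using also the symmetry $(x,t)\to(-x,-t)$, we obtain
\begin{equation}\label{solII}
u=\eps\,\partial_x\ln\sum_{i=1}^3C_i\exp[\eps(r_ix+r_i^2t)],\qquad r_i^3-r_i+\alpha=0,\quad\eps=\pm1 .
\end{equation}
This is not a traveling wave when the three $r_i$ are distinct and $C_1C_2C_3\ne0$. For real $\alpha$ with $27\alpha^2<4$ and $C_i>0$ it is real, smooth and bounded. It describes two kinks that merge into one ($\eps=1$), or one kink that splits into two ($\eps=-1$).

\medskip\noindent{\bf Theorem 1.} {\it Let $H\ge3$. If $H=3$, assume that $(\nu+3\gamma)(2\nu+3\gamma)\ne0$. Let $u\in\E$ be a solution of Eq.~(\ref{eq}) that is not a traveling wave. Then a transformation (\ref{tr}) brings the equation and the solution either to (\ref{I}) and (\ref{solI}), or to (\ref{II}) and (\ref{solII}).}

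\medskip
The proof occupies Sects.~2.2--2.5. We show that the complex poles of $u$ can collide only for Eqs.~(\ref{I}) and (\ref{II}), and that otherwise all poles move with one constant velocity.

\subsection{Balance at the poles}
Put
\[
Q[u]=\gamma uu_{xx}+\tfrac12(\nu-\gamma)u_x^2-P(u),\qquad J=u_{xt}+Q[u].
\]
Eq.~(\ref{eq}) gives
\begin{equation}\label{J}
u_t=J_x,\qquad J-J_{xx}=Q[u],\qquad (1-\partial_x^2)u_t=Q[u]_x .
\end{equation}
Let $u\sim a\chi^{-p}$ with $p>0$, where $\chi=x-x_0(t)$, and let $c=x_0'(t)$. Then $J=O(\chi^{-p})$, and so $Q[u]=O(\chi^{-p-2})$. The leading terms of the two parts of $Q[u]$ are
\begin{equation}\label{bal}
\tfrac12p\,[p\nu+(p+2)\gamma]\,a^2\chi^{-2p-2}\qquad\text{and}\qquad-\alpha_Ha^H\chi^{-Hp}.
\end{equation}
Under the assumptions of Theorem 1, a pole is therefore possible only for $(H,p)=(3,2)$ or $(4,1)$, and the two terms must cancel. If there are poles, we use (\ref{tr}) to arrange
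\[
\alpha_2=0,\ \ \alpha_3=2(\nu+2\gamma)\quad(H=3);\qquad\alpha_3=0,\ \ \alpha_4=\tfrac12(\nu+3\gamma)\quad(H=4).
\]

For $H=3$ we now have $u=\chi^{-2}+u_1\chi^{-1}+u_2+u_3\chi+\dots$. The power $\chi^{-5}$ in $Q[u]$ gives $(2\nu+3\gamma)u_1=0$, so $u_1=0$. Then $J=-c\chi^{-2}+O(1)$ and, up to bounded terms,
\begin{equation}\label{exp}
\begin{aligned}
uu_{xx}&=6\chi^{-6}+6u_2\chi^{-4}+6u_3\chi^{-3}+8u_4\chi^{-2}+12u_5\chi^{-1},\\
u_x^2&=4\chi^{-6}-4u_3\chi^{-3}-8u_4\chi^{-2}-12u_5\chi^{-1},\\
u^3&=\chi^{-6}+3u_2\chi^{-4}+3u_3\chi^{-3}+3(u_4+u_2^2)\chi^{-2}+3(u_5+2u_2u_3)\chi^{-1}.
\end{aligned}
\end{equation}
The powers $\chi^{-4},\dots,\chi^{-1}$ in $J-J_{xx}=Q[u]$ give
\begin{equation}\label{L3}
\begin{gathered}
c=-(\nu+\gamma)u_2,\qquad(2\nu+\gamma)u_3=0,\\
10\nu u_4+6(\nu+2\gamma)u_2^2=c-\alpha_1,\qquad(2\nu-\gamma)u_5+2(\nu+2\gamma)u_2u_3=0 .
\end{gathered}
\end{equation}

For $H=4$ we have $u=\eps\chi^{-1}+u_1+u_2\chi+\dots$ with $\eps=\pm1$, and $J=-c\eps\chi^{-1}+O(1)$. Put $\sigma=\nu+2\gamma$. The powers $\chi^{-3}$ and $\chi^{-2}$ give
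\begin{equation}\label{L4}
c=-\sigma u_1,\qquad3(\nu+\gamma)\eps u_2+3(\nu+3\gamma)u_1^2+\alpha_2=0 .
\end{equation}
The residue of $u^3$ is $3(u_2+\eps u_1^2)$. Hence
\begin{equation}\label{res}
\sigma u^2-2J=\sigma\chi^{-2}+O(1),\qquad(\nu+\gamma)\,{\rm Res}\,u^3+6\gamma\eps u_1^2+\eps\alpha_2=0 .
\end{equation}

\subsection{The form of the solution}
The pairs $(k,w)$ that occur in $u\in\E$ generate an additive group $\Lambda\cong\mathbb Z^N$. The exponentials $z_1,\dots,z_N$ that correspond to a basis of $\Lambda$ are algebraically independent, and $u$ is a rational function of them. A {\it shift} $z_j\to\zeta_jz_j$, where $\zeta\in(\C\setminus\{0\})^N$, commutes with $\partial_x$ and $\partial_t$. Thus it maps solutions to solutions.

Let $\varphi$ be an irreducible Laurent polynomial in $z$. If $\varphi$ divides $\varphi_x$, then the quotient is a constant, by comparison of Newton polytopes. In this case $\varphi$ is a monomial times a function of $t$, and we call it {\it temporal}. Otherwise $\varphi_x\ne0$ at a generic point $\zeta$ of the hypersurface $\varphi=0$. After the shift by $\zeta$, $\varphi$ has a simple zero on a curve $x=x_0(t)$ through the origin, and Sect.~2.2 applies.

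We call a rational function $F(z)$ {\it regular} if its denominator has no temporal factor and if $F(s^{\ell_1}z_1,\dots,s^{\ell_N}z_N)$ has no pole at $s=0$ for any $\ell\in\mathbb Z^N$. The regular functions form a ring that is closed under $\partial_x$ and $\partial_t$ and contains every $\varphi_x/\varphi$. A regular function without poles is a Laurent polynomial with no nonzero exponent, so it is a constant.

\medskip\noindent{\bf Lemma 1.} {\it For $H\ge3$ every solution $u\in\E$ of Eq.~(\ref{eq}) is regular.}

\medskip\noindent{\it Proof.} The functions $x^je^{kx}$ are linearly independent. Hence $F_{xx}=0$ implies $F_x=0$ for $F\in\E$, and the same holds with $t$ in place of $x$.

If $u$ is not regular, we obtain a solution $\sum_{n\ge-p}F_ns^n$ with $F_n\in\E$, $F_{-p}\ne0$ and $p\ge1$. Here $s$ is either the parameter above, or $s=t$ after a shift to a generic zero of a temporal factor. In the second case the $F_n$ depend only on $x$. In both cases $\partial_x$ acts termwise, and $\partial_t$ lowers the order in $s$ by at most one.

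We have $u_x\ne0$, since otherwise $u$ is constant by Eq.~(\ref{eq}). So $u_x$ and $u_{xx}$ have the same order $q\ge-p$. If $q=-p$, then $P'(u)u_x$ has order $-Hp$, while all other terms of Eq.~(\ref{eq}) have order at least $-2p$. If $q>-p$, we differentiate Eq.~(\ref{eq}) in $x$. The term $P'(u)u_{xx}$ has order $q-(H-1)p$. The term $P''(u)u_x^2$ has the larger order $2q-(H-2)p$, and all other terms have order at least $q-p$. In both cases one term cannot cancel. $\square$

\medskip
Thus a solution without poles is constant, which settles $H\ge5$. If $H=4$ and $\sigma=0$, then $c=0$ by (\ref{L4}). So $u_t$ is regular and has no poles. It is then constant, hence zero, and $u$ is a traveling wave.

In the remaining cases let $\tau$ be the product of the distinct irreducible factors of the denominator of $u$. For $H=4$ write $\tau=fg$, where $f$ contains the factors with $\eps=1$ and $g$ those with $\eps=-1$. For $H=3$ put $f=\tau$ and $g=1$. Then
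\begin{equation}\label{tau}
\begin{aligned}
H=3:&\quad u=b-\partial_x^2\ln\tau;\\
H=4:&\quad u=b+\partial_x\ln(f/g),\qquad 2J/\sigma=u^2+\partial_x^2\ln\tau+b',
\end{aligned}
\end{equation}
with constants $b,b'$. Indeed, the functions $b$ and $b'$ defined by these formulas are regular, and they have no poles by Sect.~2.2.

We call a pair $(f,g)$ of nonzero holomorphic functions {\it admissible} if the function $u$ defined by (\ref{tau}), with $\tau=fg$, satisfies Eq.~(\ref{eq}) and, for $H=4$, also the identity for $J$. Admissibility is preserved by shifts, by multiplication of $f$ and $g$ by functions of $t$, and by nonzero locally uniform limits. For an admissible pair, $\tau$ vanishes to order at most one along any curve $x=x_0(t)$. This follows by comparing (\ref{tau}) with $u\sim\chi^{-2}$ or with (\ref{res}).

\medskip\noindent{\bf Lemma 2.} {\it Every sequence of shifts of $(f,g)$ has a subsequence that, after multiplication by functions of $t$, converges near $t=0$ to an admissible pair with $\tau(x,0)\not\equiv0$.}

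\medskip\noindent{\it Proof.} Let $V$ be the span of the finitely many functions $e^{kx}$ that occur in $f$ and $g$. Each shift defines a holomorphic curve $\Gamma(t)=([f(\cdot,t)],[g(\cdot,t)])$ in the compact manifold $\mathbb P(V)\times\mathbb P(V)$. At isolated values of $t$ a common zero has to be divided out. The family of these curves is invariant under translations of $t$. By the Arzel\`a--Ascoli theorem it is enough to show that their derivatives are uniformly bounded.

If they are not, the lemma of Zalcman and Brody [$^{17,18}$] gives curves $\Gamma_m$ of the family and numbers $\eta_m\to0$ such that $\Gamma_m(\eta_mT)$ converges locally uniformly to a nonconstant holomorphic curve. Represent the limit locally by $(F(x,T),G(x,T))$. By (\ref{tau}), $u$ converges away from the zeros of $FG$ to a limit $\hat u$. For $H=4$, also $J$ converges to a limit $\hat J$.

For $H=3$, Eq.~(\ref{J}) gives $(1-\partial_x^2)\hat u_T=0$. For $H=4$ it gives $\hat u_T=0$, and then $(1-\partial_x^2)\hat J_T=0$. In both cases
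\[
(1-\partial_x^2)\,\partial_T\partial_x^2\ln(FG)=0 .
\]
A moving zero of $FG$ would produce a pole here, so the zeros do not move. By Hadamard's theorem, $F(x,T)=A(T)e^{\kappa(T)x}F(x,T_0)$. The continuous function $\kappa(T)$ is a difference of two wave numbers of $V$, so it is constant and equal to $\kappa(T_0)=0$. The same holds for $G$. The limit curve is therefore constant, a contradiction. $\square$

\subsection{Collisions of poles}
\noindent{\bf Lemma 3.} {\it Let $(f,g)$ be admissible near the origin, and let $\tau(x,0)$ have a zero of finite order $n\ge2$ at $x=0$. Then either $H=3$ and $\gamma=2\nu$, or $H=4$, $\gamma=0$ and $\alpha_2=-\nu$. In the second case only one of $f$ and $g$ vanishes at the origin.}

\medskip\noindent{\it Proof.} For small $t\ne0$ the function $\tau$ has $n$ distinct small zeros $x_j(t)$, given by Puiseux series. We first estimate them. Put $p=2$ for $H=3$ and $p=1$ for $H=4$, so that $Hp=2p+2$.

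Expand $u$ in powers of $t$ for small $x\ne0$. The coefficient of $t^m$ has a pole of order at most $p+m(p+1)$ at $x=0$. For $m=0$ this follows from (\ref{tau}). If it holds up to $m$, then the coefficient of $t^m$ in $Q[u]_x$ has a pole of order at most $2p+3+m(p+1)$, and the last equation of (\ref{J}) gives the claim for $m+1$.

By (\ref{tau}) and $J_x=u_t$, the coefficient of $t^m$ in $\partial_x^2\ln\tau$ then has a pole of order at most $2+m(p+1)$. The singular part of $\partial_x^2\ln\tau$ is $-\sum_{r\ge0}(r+1)x^{-r-2}\sum_jx_j^r$. Hence $\sum_jx_j^r=O(t^{r/(p+1)})$. By Newton's identities,
\begin{equation}\label{X}
x_j(t)=(X_j+o(1))\,t^{1/(p+1)}
\end{equation}
with constants $X_j$. These Puiseux expansions can be differentiated.

{\it The case $H=3$.} As $\lambda\to0$, the function $\lambda^2u(\lambda x,\lambda^3t)$ tends to
\[
U=\sum_{j=1}^n(x-X_jt^{1/3})^{-2}.
\]
The limit of Eq.~(\ref{eq}), integrated from $x=\infty$, is $U_{xt}+Q[U]=0$ with $\alpha_1=0$. The computation of Sect.~2.2 applies to $U$, with $0$ in place of $c-\alpha_1$ in (\ref{L3}). In particular every pole has leading coefficient $1$, so the $X_j$ are distinct. Put $t=1$, so that $c=X_j/3$ at the pole $X_j$. Let $S=\sum X_j^3$. The power $x^{-6}$ at infinity gives
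\begin{equation}\label{S}
20S=\alpha_3n^2(1-n)\ne0 .
\end{equation}
The sums of the residues of $U^2$, $x^2U_x^2$, $x^2U^3$ and $x^3U^2$ are $0$, $0$, $0$ and $n^2$. The first of these gives $\sum u_3=0$, where we sum over the poles $X=X_j$. By (\ref{exp}) the other three then give
\begin{gather}
\sum(4Xu_4+3X^2u_5)=0,\qquad\sum[2X(u_4+u_2^2)+X^2(u_5+2u_2u_3)]=0,\label{r1}\\
\sum(6X^2u_2+2X^3u_3)=n(n-1).\label{r2}
\end{gather}

If $\gamma\ne\pm2\nu$, then $u_3=u_5=0$ by (\ref{L3}), and (\ref{r1}) gives $\sum Xu_2^2=0$. Since $X=-3(\nu+\gamma)u_2$, we get $S=0$, contrary to (\ref{S}).

If $\gamma=-2\nu$, then $\alpha_3=-6\nu$, and (\ref{L3}) gives $u_2=X/(3\nu)$, $u_4=\frac95u_2^2$ and $u_5=\frac32u_2u_3$. The first relation of (\ref{r1}) becomes $\sum X^3u_3=-8S/(15\nu)$. By (\ref{r2}) and (\ref{S}),
\[
n(n-1)=\frac{14S}{15\nu}=\frac7{25}\,n^2(n-1).
\]
Thus $n=25/7$, which is not an integer. Only $\gamma=2\nu$ remains.

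{\it The case $H=4$.} Let $\eps_j$ be the residue of $u$ at $x_j$, and let $d=\sum\eps_j$, so that $|d|\le n$. By (\ref{tau}), at $t=0$ we have
\[
u=\frac dx+a_0+a_1x+\dots,\qquad J=\frac\sigma2\Big(\frac{d^2-n}{x^2}+\frac{2da_0}x\Big)+O(1).
\]
The power $x^{-4}$ in $J-J_{xx}=Q[u]$ gives
\begin{equation}\label{dn}
3\sigma(d^2-n)=\alpha_4d^2(d^2-1).
\end{equation}
Since $\sigma\alpha_4\ne0$ and $n\ge2$, it follows that $|d|\ge2$ and $d^2\ne n$.

On a small circle around the zeros, the Laurent coefficient of $x^{-3}$ in $u$ is $\sum\eps_jx_j^2$. So $u_t=J_x$ at $t=0$ gives $\sum\eps_jX_j^2=-\sigma(d^2-n)\ne0$. By (\ref{X}), $\sum\eps_j(x_j')^2$ is unbounded as $t\to0$. By (\ref{L4}), so is $\sum\eps u_1^2$. Now sum the second relation of (\ref{res}) over the $n$ poles. The sum of the residues of $u^3$ is an integral over a fixed circle, so it stays bounded. Therefore $\gamma=0$.

Eq.~(\ref{dn}) now reads $6(d^2-n)=d^2(d^2-1)$. Together with $n\ge|d|\ge2$ this gives $|d|(|d|+1)\le6$. Hence $|d|=n=2$, and the two residues have the same sign. The powers $x^{-3}$ and $x^{-2}$ in $J-J_{xx}=Q[u]$ give $a_0=0$ and then $\nu=-9\nu da_1-4\alpha_2$. The summed relation (\ref{res}) gives $3\nu da_1=-\alpha_2$ at $t=0$. Thus $\alpha_2=-\nu$. $\square$

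\medskip
After a rescaling of $t$, the two cases of Lemma 3 are Eqs.~(\ref{I}) and (\ref{II}).

\subsection{End of the proof of Theorem 1}
{\it Equations other than (\ref{I}) and (\ref{II}).} Let $\varphi$ be an irreducible factor of $\tau$. The pole velocity $c=-\varphi_t/\varphi_x$ is a rational function on the irreducible hypersurface $\varphi=0$. If it is not constant, there are generic points $\zeta_m$ of this hypersurface with $c(\zeta_m)\to\infty$. Apply Lemma 2 to the shifts by $\zeta_m$. The limit $\tau$ vanishes at the origin, and $\tau_x\ne0$ there by Lemma 3. Then the velocities converge along the subsequence, a contradiction.

So $c$ is constant and $\varphi$ divides $\varphi_t+c\varphi_x$. As in Sect.~2.3, $\varphi$ is a monomial times an exponential sum in $x-ct$. This sum has at least two terms, so it vanishes on some line $x-ct={\rm const}$. Two factors with different values of $c$ would give intersecting lines. This contradicts Lemma 3 at the point of intersection, after division of $f$ and $g$ by functions of $t$ if necessary. All factors therefore have the same $c$, and $u$ is a traveling wave by (\ref{tau}).

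{\it Equation (\ref{I}).} Here (\ref{L3}) gives $u_3=0$ and $c=-12u_2$. Hence
\[
u_t+K_3[u]=(2c+24u_2)\chi^{-3}+O(1)
\]
has no poles. It is regular, so it is constant. Order $\Lambda$ by an injective homomorphism into $\mathbb R$, and divide $\tau$ by its lowest term. Then (\ref{tau}) gives a formal expansion $u=b+\sum_{\lambda>0}a_\lambda z^\lambda$, with finitely many exponents below any bound. The expansion of $u_t+K_3[u]$ has no constant term. So this function is zero, and $u$ satisfies both equations of (\ref{sys}).

For $\lambda=(k,w)$, these equations express $(w+k^3-12bk)a_\lambda$ and $kD(k)a_\lambda$ through products of earlier coefficients whose exponents add up to $\lambda$. Thus $a_\lambda$ is determined unless both factors vanish. As $\lambda\ne0$, they vanish together only if $k\ne0$, $D(k)=0$ and $w=12bk-k^3$. Only one of $\lambda$ and $-\lambda$ is positive. So there are at most two such exponents, and they have different values of $k^2$.

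If there is at most one, then all exponents of $u$ are multiples of it, and $u$ is a traveling wave. If there are two, $\lambda_1<\lambda_2$, we compare $u$ with (\ref{solI}). For that solution $a_{\lambda_1}=-k_1^2C_1$, and $a_{\lambda_2}=-k_2^2C_2$ because $\lambda_2$ is not proportional to $\lambda_1$. We can match these two coefficients by the choice of $C_1$ and $C_2$. Then all coefficients agree.

{\it Equation (\ref{II}).} Suppose first that neither $f$ nor $g$ is a monomial. By Lemma 3, no limit pair from Lemma 2 has a common zero at the origin. Hence every ratio $\partial_x^jg/g$ is bounded at the generic points of each irreducible component of $f=0$, and so it is constant on that component. Along a zero curve $x=x_0(t)$ of $f$, Taylor's formula now gives $g=A(t)g_0(x-x_0(t))$. The zeros of $g$ therefore move on the curves $x=x_0(t)+{\rm const}$. The same argument with $f$ and $g$ interchanged shows that $f$ has the same form. Then $u$ is a function of $x-x_0(t)$, so $x_0'=-2u_1$ is constant and $u$ is a traveling wave.

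After the reflection $(x,t)\to(-x,-t)$, if necessary, we may thus take $g=1$. We absorb $e^{bx}$ into $f$. Then (\ref{tau}) gives $u=f_x/f$ and $J=u^2+u_x+b'$, so $u$ satisfies the Burgers equation. By (\ref{W}), $W_x-uW$ does not depend on $x$. The function $W$ has at most simple poles, and a pole $r\chi^{-1}$ would contribute $-2r\chi^{-2}$ to $W_x-uW$. So the regular function $W$ has no poles and is constant. Since $u_x\not\equiv0$, this constant is zero.

It follows that the wave numbers of $f$ are roots of $r^3-r+\alpha$. By the Burgers equation, $f_t=f_{xx}$ after $f$ is multiplied by a function of $t$. This gives (\ref{solII}) and completes the proof. $\square$

\subsection{Non-integer exponents and the case $H\le2$}
The ansatz of [$^{3}$] also allows non-integer $B_l$. We put $R^{B}=\exp(B\ln R)$ for one branch of the logarithm.

\medskip\noindent{\bf Theorem 2.} {\it Let $\nu,\gamma\ge0$ and $\nu+\gamma>0$.

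(a) If $H\ge3$, every solution (\ref{ans}) with real $B_l\ge0$ belongs to $\E$ or is a traveling wave. Hence Theorem 1 holds for these solutions too.

(b) If $H\le2$, a solution $u\in\E$ that is not a traveling wave has the form $u=a_0+A(t)e^x+B(t)e^{-x}$, where $2\alpha_2=\nu+\gamma$ and $\alpha_1+\nu a_0=0$.}

\medskip\noindent{\it Proof of (a).} We remove the constant term by (\ref{tr}). Then $u=\sum_{l=1}^LA_lR^{B_l}$ with $A_l\ne0$ and $0<B_1<\dots<B_L$, and we may assume $R_x\ne0$. For generic $t$, on a generic ray $x\to\infty$ we have $R\sim A(t)e^{kx}$ with an exponentially small relative error. If $R\to\infty$, then $P(u)_x$ dominates Eq.~(\ref{eq}), which is impossible. So $R$ is bounded on the ray, $u$ has a limit $u_\infty$, and the $x$-derivatives of $u$ tend to zero. By Eq.~(\ref{eq}), $u_\infty$ does not depend on $t$.

By a theorem of Ritt [$^{20}$], an entire quotient of exponential sums in one variable is an exponential sum. A nonconstant exponential sum is not bounded on all generic rays. Hence $R$ has a pole on some curve $x=x_0(t)$. There (\ref{bal}) gives $u\sim a\chi^{-p}$ with $p=2/(H-2)$ and a fixed value of $a^{H-2}$. A next term $a'\chi^s$ with $-p<s<0$ would contribute to $Q[u]$ the nonzero term
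\[
-aa'(s+p+1)[p\nu+(2-s)\gamma]\,\chi^{s-p-2},
\]
which nothing cancels. Thus $u=a\chi^{-p}+O(1)$. Each $R^{B_l}$ is a negative power of $\chi$ times a nonvanishing holomorphic function. It follows that either $L=1$, or $H=3$, $L=2$ and $B_2=2B_1$.

Put $\rho=R^{B_1}$ and suppose that $\rho\notin\E$. Since $\rho_x/\rho$ and $\rho_t/\rho$ lie in $\E$, Eq.~(\ref{eq}) is a polynomial identity in $\rho$ with coefficients in $\E$. This identity also holds for $\omega\rho$, with some constant $\omega\ne0,1$. This is clear if $\rho$ is transcendental over $\E$. If $\rho$ is algebraic of degree $q\ge2$, differentiation of its minimal polynomial shows that the constant coefficient has the same logarithmic derivatives as $\rho^q$. So $\rho^q\in\E$, and we can take $\omega=e^{2\pi i/q}$.

For $L=2$ we obtain two solutions of the form $a\chi^{-2}+O(1)$ with the same $a$. Their difference $(1-\omega)A_1\rho+(1-\omega^2)A_2\rho^2$ is unbounded, a contradiction.

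For $L=1$ both $u$ and $\omega u$ are solutions. We eliminate the time derivatives and integrate along the ray:
\[
\gamma uu_{xx}+\tfrac12(\nu-\gamma)u_x^2=P_\omega(u)-P_\omega(u_\infty),\qquad P_\omega(u)=\frac{P(\omega u)/\omega-P(u)}{\omega-1}.
\]
For $\gamma=0$ this is an autonomous first-order ODE. For $\gamma>0$ put $\beta=\nu/\gamma-1\ge-1$. One more integration gives
\[
\gamma u^\beta u_x^2=2\int_{u_\infty}^uv^{\beta-1}[P_\omega(v)-P_\omega(u_\infty)]\,dv .
\]
There is no constant of integration, because both sides tend to zero on the ray. For $u_\infty=0$ we use here that $u_x=O(u)$ and $P_\omega(v)=O(v^2)$. In both cases $u=U(x-x_0(t))$, and Eq.~(\ref{eq}) becomes $x_0'(t)(U'''-U')=Q[U]'$. The function $U$ has a singularity, so $U'''\not\equiv U'$. Hence $x_0'$ is constant.

\medskip\noindent{\it Proof of (b).} By (\ref{bal}) the denominator of $u$ has only temporal factors. So $u$ is a finite sum $\sum a_k(t)e^{kx}$. Order the wave numbers by a generic real linear form on $\C$. If the largest one, $k$, is positive, then the coefficient of $e^{2kx}$ gives $2\alpha_2=(\nu+\gamma)k^2$. If the next one, $k'$, were positive too, the coefficient of $e^{(k+k')x}$ would give $(k-k')(\nu k+\gamma k')=0$, which is impossible. The negative wave numbers are treated in the same way. Thus $u=a_0+Ae^{kx}+Be^{-kx}$, and Eq.~(\ref{eq}) reduces to
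\[
a_0'=0,\quad(1-k^2)A'=-k(\alpha_1+\nu k^2a_0)A,\quad(1-k^2)B'=k(\alpha_1+\nu k^2a_0)B .
\]
For $k^2\ne1$ this is a traveling wave. For $k^2=1$ we obtain the stated conditions. $\square$

\medskip
Table 1 lists the consequences for several known equations. The modified equations are $u_t-u_{xxt}+(\nu+1)u^2u_x=\nu u_xu_{xx}+uu_{xxx}$, as in [$^{5,6}$].
\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Equation & $H$ & Solutions\\
\hline\hline
Camassa--Holm, Degasperis--Procesi & 2 & $A(t)e^x+B(t)e^{-x}$\\ \hline
Fornberg--Whitham & 2 & none\\ \hline
modified Camassa--Holm ($\nu=2$) & 3 & none\\ \hline
modified Degasperis--Procesi ($\nu=3$) & 3 & none\\ \hline
modified equation with $\nu=1/2$ & 3 & (\ref{solI}) with $\alpha=0$, rescaled\\ \hline
quartic equations with $\gamma\ne0$ & 4 & none\\ \hline
\end{tabular}
\end{center}
\caption{All solutions in $\E$ other than traveling waves, for several members of the class (\ref{eq}).}
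\end{table}

\section{Concluding remarks}
With many phases, the exp-function ansatz gives two kinds of interacting waves for the class (\ref{eq}) with $H\ge3$: the two-soliton solutions (\ref{solI}) and the merging or splitting kinks (\ref{solII}). Under the assumptions of Theorem 1, more phases, higher degrees, and complex or resonant wave numbers add nothing to this list. In particular, Eq.~(\ref{I}) with $\alpha<3/10$ has exactly elastic collisions of two solitary waves with any ratio of distinct widths, but it has no three-soliton solution in $\E$.

Some cases remain open. Theorem 1 does not cover the cubic equations with $\nu=-3\gamma$ or $2\nu=-3\gamma$, whose poles can have nonzero residues. Theorem 2 needs the sign conditions on $\nu$ and $\gamma$, and it does not cover sums with non-integer exponents in which both signs of $B_l$ occur.

\begin{center}
{\sc REFERENCES}
\end{center}
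$[^{1}]$ Kudryashov N. A. Chaos Solitons \& Fractals, {\bf 24}, 2005, 1217--1231.\\
$[^{2}]$ He J.-H., X.-H. Wu. Chaos Solitons \& Fractals, {\bf 30}, 2006, 700--708.\\
$[^{3}]$ Dimitrova Z. I. Compt. rend. Acad. bulg. Sci., {\bf 66}, 2013, 975--982; arXiv:1303.0122.\\
$[^{4}]$ Vitanov N. K., Z. I. Dimitrova, H. Kantz. Appl. Math. Comput., {\bf 219}, 2013, 7480--7492.\\
$[^{5}]$ Liang S., D. J. Jeffrey. Comput. Phys. Commun., {\bf 180}, 2009, 1429--1433.\\
$[^{6}]$ Salas A., G. Escobar. arXiv:0809.2862, 2008.\\
$[^{7}]$ Matsuno Y. J. Phys. Soc. Japan, {\bf 74}, 2005, 1983--1987.\\
$[^{8}]$ Hirota R. Phys. Rev. Lett., {\bf 27}, 1971, 1192--1194.\\
$[^{9}]$ Ma W.-X., T. Huang, Y. Zhang. Phys. Scr., {\bf 82}, 2010, 065003; arXiv:1010.3324.\\
$[^{10}]$ Vitanov N. K. arXiv:1909.00330, 2019.\\
$[^{11}]$ Kawahara T., M. Tanaka. Phys. Lett. A, {\bf 97}, 1983, 311--314.\\
$[^{12}]$ Fokas A. S., Q. M. Liu. Theor. Math. Phys., {\bf 99}, 1994, 571--582.\\
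$[^{13}]$ Eremenko A. J. Math. Phys. Anal. Geom., {\bf 2}, 2006, 278--286.\\
$[^{14}]$ Marques D. arXiv:2610.19243, 2026.\\
$[^{15}]$ Weiss J., M. Tabor, G. Carnevale. J. Math. Phys., {\bf 24}, 1983, 522--526.\\
$[^{16}]$ Airault H., H. P. McKean, J. Moser. Comm. Pure Appl. Math., {\bf 30}, 1977, 95--148.\\
$[^{17}]$ Zalcman L. Amer. Math. Monthly, {\bf 82}, 1975, 813--817.\\
$[^{18}]$ Brody R. Trans. Amer. Math. Soc., {\bf 235}, 1978, 213--219.\\
$[^{19}]$ Miwa T., M. Jimbo, E. Date. Solitons: differential equations, symmetries and infinite dimensional algebras. Cambridge University Press, Cambridge, 2000.\\
$[^{20}]$ Ritt J. F. Trans. Amer. Math. Soc., {\bf 31}, 1929, 680--686.
\end{document}
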